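\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Tang}{\mathbf{Tangles}}
\newcommand{\Lagr}{\mathbf{Lagr}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{Rigidity of Lagrangian representations of tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cimasoni and Turaev extended the Burau representation to a functor from oriented tangles to Lagrangian relations. We find all irreducible complex representations of the braid groups that have such an extension. Up to sign, they are the trivial representation, the irreducible quotients of the unitary specializations of the Burau representation, and one representation by signed permutations. The obstruction holds over any field of characteristic other than $2$, and it excludes the Lawrence--Krammer--Bigelow representation. We also prove that the extension of the Burau representation is unique on tangles with positive endpoints.
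\end{abstract}

\section{Introduction}

Our purpose is to decide which representations of the braid groups extend to tangles in the way the Burau representation does. Cimasoni and Turaev \cite{CT} attach a Hermitian $\Z[t,t^{-1}]$-module to each finite sequence of signs, and a Lagrangian relation to each oriented tangle. Their main theorem says that this is a functor. It gives the reduced Burau representation on braids, and Le Dimet's representation \cite{LeD,KLW} on string links. They asked whether the representation of Lawrence \cite{Law}, proved faithful by Bigelow \cite{Big2} and Krammer \cite{Kra}, also extends to tangles.

Their construction has since been upgraded to a $2$-functor \cite{CC1}, evaluated at complex parameters \cite{CC2,Mer}, and carried over to three-dimensional cobordisms \cite{FMS}. These are all existence results, based on twisted first homology. We know of no earlier restriction on an arbitrary functor from tangles to Lagrangian relations.

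We complete the existence theorem of \cite{CT} by a classification and a uniqueness theorem. Let $\F$ be any functor from oriented tangles to Lagrangian relations over a field of characteristic other than $2$. We do not assume that $\F$ is monoidal or comes from homology, and its values on sequences of mixed signs are arbitrary. Let $H$ be its value on $n\geq3$ positive points, a representation of the braid group $B_n$.

Our main result (Theorem \ref{thm:main}) is that $H$ has an invariant isotropic subspace $I$ such that each composition factor of $I^\perp/I$ is, up to sign, trivial, an irreducible quotient of a specialized Burau representation, or the Tong--Yang--Ma representation \cite{TYM} at the parameter $-1$. If $H$ is irreducible, then $I=0$. Over $\C$, every member of this list whose parameter has modulus one does extend, so the classification is exact (Theorem \ref{thm:iff}). If $H$ is the Burau representation, then $\F$ agrees with the functor of \cite{CT} on all tangles from $n$ positive points to $n$ positive points, closed components allowed (Theorem \ref{thm:unique}).

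It follows that the question of Cimasoni and Turaev has a negative answer in their category. For $n\ge3$, neither the Lawrence--Krammer--Bigelow representation nor any higher Lawrence representation extends to a Lagrangian functor, even after rescaling or enlarging the coefficients (Corollary \ref{cor:lawrence}). The target category matters. By Zinno's theorem \cite{Zin}, a rescaling of the Lawrence--Krammer--Bigelow representation factors through the Birman--Murakami--Wenzl algebra, and so occurs inside a tangle functor to linear maps.

The proof rests on one observation. Creating a pair of points along an arc produces an isotropic subspace, and disjoint arcs produce orthogonal subspaces. Together with the zigzag identity, this forces braids with disjoint supports to act, modulo a radical, with orthogonal images, as they do on first homology.

Section 2 sets up the isotropic subspaces. Section 3 proves the classification from several lemmas, four of which are established in Section 4. Section 5 constructs the functors in the list. Uniqueness is proved in Section 6, and the Lawrence representations are treated in Section 7.

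\section{Functors from tangles to Lagrangian relations}

Throughout, $K$ is a field with involution, of characteristic other than $2$, and $K^a$ is its algebraic closure.

\subsection{Lagrangian relations}

We follow the terminology of \cite{CT}. A \emph{Hermitian space} is a finite-dimensional $K$-space with a non-degenerate skew-hermitian form $\omega$. A \emph{Lagrangian relation} $H\Rightarrow H'$ is a subspace $N\subset(-H)\oplus H'$ with $N=N^\perp$. Under composition of relations these form a category $\Lagr_K$. A functor to either of the Lagrangian categories of \cite{CT} over an integral domain gives a functor to $\Lagr_K$ on tensoring with the field of fractions. So it is enough to work over a field.

Fix a functor $\F\colon\Tang\to\Lagr_K$ and an integer $n\geq3$. A \emph{configuration} is a finite set $X$ of signed points inside the disk whose signs add up to $n$. Tangles between configurations, up to isotopy fixing the boundary, form a category equivalent to a full subcategory of $\Tang$. We regard $\F$ as defined on it, and write $H_X=\F(X)$.

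\begin{lem}\label{lem:split}
Let $u\colon X\to\wt X$ and $w\colon\wt X\to X$ be tangles with $w\circ u=id$. There are isotropic subspaces $A_u,A_w\subset H_{\wt X}$ and form-preserving surjections $r_u\colon A_u^\perp\to H_X$, $r_w\colon A_w^\perp\to H_X$, with kernels $A_u$ and $A_w$, such that
\[
\F(u)=\{r_u(y)\oplus y\mid y\in A_u^\perp\},\qquad \F(w)=\{y\oplus r_w(y)\mid y\in A_w^\perp\}.
\]
The maps $r_u$ and $r_w$ agree on $A_u^\perp\cap A_w^\perp$.
\end{lem}
\begin{proof}
Since $\F(w)\F(u)$ is the diagonal, $\F(u)$ projects onto $H_X$ and contains no $h\oplus0$ with $h\ne0$. So it is the reversed graph of a surjection $r_u$ defined on some subspace $N$. This map preserves the form because $\F(u)$ is isotropic. A vector $0\oplus a$ lies in $\F(u)=\F(u)^\perp$ exactly when $a\perp N$, so $\ker r_u=N^\perp$. The case of $w$ is symmetric. If $y$ is in both domains, then $r_u(y)\oplus r_w(y)$ lies in the diagonal.
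\end{proof}

In particular, $\F$ sends braids to graphs of unitary isomorphisms. Thus the group $B_X$ of braids from $X$ to $X$ acts on $H_X$. We identify $B_X$ with the group of mapping classes of the disk which fix the boundary and preserve $X$ with its signs. A braid is \emph{even} if it induces an even permutation of $X$.

\subsection{Cups}

An \emph{arc} is an embedded interval meeting $X$ exactly in its endpoints. It is \emph{positive} or \emph{negative} if both endpoints have that sign, and it is a \emph{cup} otherwise. We write $\theta_\alpha$ for the full twist along an arc $\alpha$, and $\sigma_\alpha$ for the half twist if $\alpha$ is not a cup. The boundary of a disk is always assumed to miss $X$. We shall use the following standard fact.

\smallskip
\noindent(G) \emph{Take an embedded path running first through all the points of one sign and then through all the others. Then $B_X$ is generated by the half twists along its positive and negative edges and the full twist along the remaining edge.}
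\smallskip

A \emph{system} is a set $S$ of disjoint cups. Pushing its arcs down into the cylinder, and keeping the other strands vertical, gives a tangle $u_S\colon X\setminus\partial S\to X$.

This tangle has a left inverse. Indeed, as $n>0$, there is a positive point $x\notin\partial S$. For each cup of $S$ in turn, cap off $x$ with the negative end of the cup, and slide the positive end back to $x$. If $c$ is a cup disjoint from $S$, we may choose $x\notin c$ and do all this away from $c$.

Write $A_S$ and $r_S$ for the data which Lemma \ref{lem:split} attaches to $u_S$. For a single cup we write $u_c$, $A_c$, $r_c$. We call $y$ a \emph{lift} of $r_S(y)$.

Suppose that a tangle $w$ has a right inverse, and that $w\circ u_{\tilde c}=u_c\circ w'$ for cups $c,\tilde c$ and some tangle $w'$. For $a\in A_c$ we have $0\oplus a\in\F(u_c)\F(w')=\F(w)\F(u_{\tilde c})$. Hence
\begin{equation}\label{eq:caplift}
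A_c\subset r_w(A_{\tilde c}\cap A_w^\perp).
\end{equation}

\begin{lem}\label{lem:cups}
Let $S$ be a system in $X$.
\begin{enumerate}
\item[(i)] For $g\in B_X$ we have $gA_S=A_{gS}$ and $r_{gS}\,g=\bar g\,r_S$, where $\bar g$ is obtained from $g$ by deleting the strands starting in $\partial S$.
\item[(ii)] If $c$ is a cup disjoint from $S$, then $A_c\subset A_S^\perp$, and $r_S$ maps $A_c\subset H_X$ onto $A_c\subset H_{X\setminus\partial S}$.
\item[(iii)] $A_S=\sum_{d\in S}A_d$. In particular, disjoint cups have orthogonal subspaces.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is the identity $g\circ u_S=u_{gS}\circ\bar g$.

For (ii), let $a\in A_c\subset H_X$. Then $0\oplus a$ belongs to $\F(u_c\circ u_S)=\F(u_S\circ u_c)$. So $a\in A_S^\perp$ and $r_S(a)\in A_c$. For surjectivity, take a left inverse $w$ of $u_S$ supported away from $c$. By \eqref{eq:caplift}, every vector of $A_c\subset H_{X\setminus\partial S}$ is $r_w(a)$ for some $a\in A_c\cap A_w^\perp$. By Lemma \ref{lem:split}, $r_w(a)=r_S(a)$.

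For $d\in S$ we have $A_S=r_d^{-1}(A_{S\setminus\{d\}})$. So (iii) follows from (ii) by induction.
\end{proof}

\subsection{Neutral braids}

A braid $g\in B_X$ is \emph{neutral for $S$} if $gS=S$ and $\bar g$ is trivial. Such a braid is even, and Lemma \ref{lem:cups} gives
\begin{equation}\label{eq:neutral}
(g-1)A_S^\perp\subset A_S.
\end{equation}

\begin{lem}\label{lem:neutral}
Let $\Delta$ be a disk containing at least two points of each sign. The group of even braids supported in $\Delta$ is generated by braids which are neutral for systems in $\Delta$.
\end{lem}
\begin{proof}
For a cup $c$, the twist $\theta_c$ is neutral for $c$. Given a positive or negative arc $\alpha$, choose a cup $c$ meeting it in just one endpoint. The full twist of a neighbourhood of $\alpha\cup c$ is neutral for $c$. It is the product, in some order, of $\theta_\alpha$, $\theta_c$ and the twist along another cup. Thus we obtain every $\theta_\alpha$, and so all pure braids.

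The braid which exchanges two disjoint cups is neutral for this pair. Its permutation is a transposition of positive points times a transposition of negative points. All such products occur, and they generate the even sign-preserving permutations.
\end{proof}

\section{The classification}

\subsection{Burau and monomial representations}

For $t\neq0$, the reduced Burau representation $\beta_n(t)$ of $B_n$ has a basis $v_1,\dots,v_{n-1}$ with
\begin{equation}\label{eq:burau}
\sigma_iv_{i-1}=v_{i-1}+v_i,\qquad\sigma_iv_i=-tv_i,\qquad\sigma_iv_{i+1}=v_{i+1}+tv_i,
\end{equation}
the other $v_j$ being fixed by $\sigma_i$. A submodule on which some $\sigma_i$ acts non-trivially contains $v_i$, and so is everything. The invariant vectors form a line if $1+t+\dots+t^{n-1}=0$, and vanish otherwise. The quotient by them is absolutely irreducible, and we denote it by $\bar\beta_n(t)$.

The monomial representation $\mu_n(t)$ of \cite{TYM} has a basis $b_1,\dots,b_n$ with $\sigma_ib_i=b_{i+1}$ and $\sigma_ib_{i+1}=tb_i$, the other $b_j$ being fixed. The composition factors of $\mu_n(1)$ are $\bar\beta_n(1)$ and trivial ones. The representation $\mu_n(-1)$ is irreducible and has finite image.

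Put $e_i=\sigma_i-1$. The idea of studying the intersections of the images of the $e_i$ is taken from Sysoeva \cite{Sys}.

\begin{lem}\label{lem:alg}
Let $p\ge4$, and let $W$ be a finite-dimensional $B_p$-module with $e_ie_j=0$ for $|i-j|\ge2$. Set
\[
W_i=e_iW,\quad M=\{y\in W_1\mid\sigma_2y\in W_1\},\quad M_i=\sigma_{i-1}\cdots\sigma_1M,\quad P=M_1+\dots+M_p.
\]
\begin{enumerate}
\item[(i)] $M$ is fixed pointwise by $\sigma_2,\dots,\sigma_{p-1}$ and is invariant under $\sigma_1^2$. Moreover $M_2=W_1\cap W_2$.
\item[(ii)] $P$ is a submodule. Over $K^a$, its composition factors occur in the $\mu_p(t)$, where $t$ runs over the eigenvalues of $\sigma_1^2$ on $M$.
\item[(iii)] Over $K^a$, let $v_1\in e_1(W/P)$ satisfy $\sigma_1v_1=-tv_1$. Then the vectors $v_{i+1}=e_{i+1}v_i$ satisfy \eqref{eq:burau}. Every composition factor of $W/P$ is trivial or some $\bar\beta_p(t)$.
\end{enumerate}
\end{lem}
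\begin{proof}
For $y\in M$, both $y$ and $\sigma_2y$ are fixed by $\sigma_3$. The relation $\sigma_3\sigma_2\sigma_3y=\sigma_2\sigma_3\sigma_2y$ then gives $\sigma_2y=y$. The full twist $D=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$ commutes with $\sigma_1$, so $\sigma_2\sigma_1^2y=\sigma_1^{-2}Dy\in W_1$. Thus $\sigma_1^2y\in M$. Since $W_2=\sigma_1\sigma_2W_1$, we have $W_1\cap W_2=\sigma_1(W_1\cap\sigma_2W_1)=\sigma_1\sigma_2M=M_2$. This proves (i).

The stabilizer in $B_p$ of the first point is generated by $\sigma_1^2,\sigma_2,\dots,\sigma_{p-1}$. So $P$ is a quotient of the module induced from $M$. The character $\sigma_1^2\mapsto t$, $\sigma_j\mapsto1$ $(j\ge2)$ induces $\mu_p(t)$, which gives (ii).

The braid relation can be written
\[
\sigma_1e_1+e_1e_2e_1=\sigma_2e_2+e_2e_1e_2.
\]
This operator has its image in $W_1\cap W_2\subset P$. By conjugation, $e_ie_je_i=-\sigma_ie_i$ on $W/P$ whenever $|i-j|=1$. If $v_i\in e_i(W/P)$ and $\sigma_iv_i=-tv_i$, it follows that $e_iv_{i+1}=tv_i$ and $\sigma_{i+1}v_{i+1}=-e_{i+1}e_iv_{i+1}=-tv_{i+1}$. This proves \eqref{eq:burau}. The same relations hold in each composition factor of $W/P$, and (iii) follows.
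\end{proof}

\subsection{Locality}

For a configuration $X$, put
\[
E_X=\sum_cA_c,\qquad R_X=E_X\cap E_X^\perp,
\]
where $c$ runs over all cups. These are $B_X$-submodules of $H_X$. The next two lemmas, proved in Section 4, are the heart of the paper.

\begin{lem}\label{lem:loc1}
If $g$ is an even braid supported in a disk disjoint from a cup $c$, then $(g-1)A_c\subset R_X$.
\end{lem}

\begin{lem}\label{lem:loc2}
If $g_1,g_2$ are even braids supported in disjoint disks, then $(g_1-1)(g_2-1)E_X\subset R_X$.
\end{lem}

\subsection{The reduced module}\label{sec:reduced}

Choose $k\geq12$ and put $p=n+k$. Let $X$ consist of positive points $x_1,\dots,x_p$ on a horizontal line and negative points $z_1,\dots,z_k$, with $z_j$ just below $x_{n+j}$. Let $\alpha_i$ be the segment from $x_i$ to $x_{i+1}$. The half twists $\sigma_i=\sigma_{\alpha_i}$ give inclusions $B_n\subset B_p\subset B_X$. Let $c_j$ be the segment from $z_j$ to $x_{n+j}$, and let $S_0=\{c_1,\dots,c_k\}$. The map $r_{S_0}$ is $B_n$-equivariant, and takes its values in the space $H$ attached to $n$ positive points.

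Dropping the index $X$, set
\[
V=E/R,\qquad C=E^\perp/R,\qquad I=r_{S_0}(R).
\]
Then $R^\perp/R$ is the orthogonal sum of the Hermitian spaces $V$ and $C$. The subspace $I\subset H$ is isotropic and $B_n$-invariant. Write $\bar A_S$ for the image of $A_S$ in $V$. We have
\[
r_{S_0}^{-1}(I)=R+A_{S_0},\qquad r_{S_0}^{-1}(I^\perp)=R^\perp\cap A_{S_0}^\perp=E^\perp+(E\cap A_{S_0}^\perp).
\]
Hence, as $B_n$-modules,
\begin{equation}\label{eq:witt}
I^\perp/I\;\cong\;C\oplus\bar A_{S_0}^\perp/\bar A_{S_0}.
\end{equation}

By \eqref{eq:neutral} and Lemma \ref{lem:neutral}, even braids act trivially on $C$. The module $V$ is spanned by the isotropic subspaces $\bar A_c$ and inherits \eqref{eq:neutral}. Lemmas \ref{lem:loc1} and \ref{lem:loc2} hold in $V$ with $R$ replaced by $0$.

\begin{lem}\label{lem:sign}
There is an orthogonal decomposition $V=V^+\oplus V^-$ of $B_X$-modules, compatible with all the $\bar A_c$, with the following properties. Let $W$ be $V^+$, or $V^-$ with its action multiplied by the sign of the permutation. For a positive arc $\alpha$, put $W_\alpha=(\sigma_\alpha-1)W$.
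\begin{enumerate}
\item[(a)] If a cup $c$ is disjoint from $\alpha$, then $\sigma_\alpha$ fixes $\bar A_c\cap W$ pointwise. Consequently $W_\alpha\perp\bar A_c$.
\item[(b)] If an arc $\alpha'$ is disjoint from $\alpha$, then $W_\alpha$ is fixed pointwise by $\theta_{\alpha'}$, and by $\sigma_{\alpha'}$ when this is defined.
\end{enumerate}
\end{lem}

When working in $W$, we write $\bar A_S$ for $\bar A_S\cap W$. Relation \eqref{eq:neutral} still holds there, because neutral braids are even.

\begin{lem}\label{lem:inj}
Let $S$ be a system disjoint from a positive arc $\alpha$, and suppose that some positive point lies neither on $\alpha$ nor on $S$. Then $W_\alpha\cap\bar A_S=0$.
\end{lem}
\begin{proof}
Choose a path as in (G) whose first edge is $\alpha$ and whose second edge is a positive arc disjoint from $S$. A vector $y\in W_\alpha\cap\bar A_S$ is fixed by the first two generators by (a), and by all the others by (b). Being $B_X$-invariant, $y$ lies in $W_{\alpha'}$ for every positive arc $\alpha'$. Each cup is disjoint from some positive arc. So $y$ is orthogonal to every $\bar A_c$, and $y=0$.
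\end{proof}

By (b), Lemma \ref{lem:alg} applies to the action of $B_p$ on $W$.

\begin{lem}\label{lem:eigen}
Every eigenvalue of $\sigma_1^2$ on the subspace $M\subset W$ is $\pm1$.
\end{lem}

Lemmas \ref{lem:sign} and \ref{lem:eigen} are also proved in Section 4. We can now state the main result. The phrase \emph{up to sign} means up to multiplication by the character $\sigma_i\mapsto-1$.

\begin{thm}\label{thm:main}
Let $\F\colon\Tang\to\Lagr_K$ be a functor, and let $H$ be its value on $n\geq3$ positive points. There is a $B_n$-invariant isotropic subspace $I\subset H$ such that each composition factor of $(I^\perp/I)\otimes K^a$ is, up to sign, one of
\[
\text{the trivial representation},\qquad\bar\beta_n(t)\ \ (t\in K^a,\ t\neq0),\qquad\mu_n(-1).
\]
In particular, if $H$ is absolutely irreducible, then it is itself in this list, up to sign.
\end{thm}
\begin{proof}
By \eqref{eq:witt}, it suffices to examine the composition factors of $C$, $V^+$ and $V^-$ as $B_n$-modules. Those of $C$ are trivial up to sign. By Lemmas \ref{lem:alg} and \ref{lem:eigen}, each composition factor of $W$ as a $B_p$-module is trivial, $\bar\beta_p(t)$, or $\mu_p(-1)$. The restrictions of $\beta_p(t)$ and $\mu_p(-1)$ to $B_n$ contain $\beta_n(t)$ and $\mu_n(-1)$ respectively, and $B_n$ acts trivially on the quotients.
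\end{proof}

\section{Proof of the lemmas}

We first use zigzags to move the support of a braid off a given arc.

\begin{lem}\label{lem:move}
Let $\Delta$ be a disk containing at least two points of a configuration $X$, and let $d$ be a cup. There are a disk $\Delta_0\subset\Delta$ disjoint from $X\cup d$, a system $S$ of at least two new cups in $\Delta_0$, and a left inverse $w$ of $u_S\colon X\to\wt X=X\cup\partial S$, supported in $\Delta$, such that:
\begin{enumerate}
\item[(i)] for each $g\in B_X$ supported in $\Delta$, there is $\tilde g\in B_{\wt X}$ of the same parity, supported in $\Delta_0$, with $w\circ\tilde g=g\circ w$;
\item[(ii)] for each cup $c$ of $X$, there is a cup $\tilde c$ of $\wt X$ for which \eqref{eq:caplift} holds, and $\tilde c=c$ if $c$ misses $\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Take concentric disks $\Delta'\subset\Delta_0$ in the interior of $\Delta\setminus(X\cup d)$. For each $x\in X\cap\Delta$, draw a new radial cup $n_x$. It joins a point $x'\in\Delta'$ having the sign of $x$ to a point $x^*\in\Delta_0\setminus\Delta'$ having the opposite sign. Let $S=\{n_x\}$. Join each $x$ to $x^*$ by disjoint arcs $m_x\subset\Delta\setminus\Delta'$, meeting $S$ only at the points $x^*$. These arcs may cross $d$.

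Let $w_0$ be the tangle which caps off the arcs $m_x$. Then $\gamma=w_0\circ u_S$ is the braid sliding each $x$ to $x'$ along $m_x\cup n_x$. Put $w=\gamma^{-1}\circ w_0$.

The braid $\gamma g\gamma^{-1}$ is supported in $\Delta$, where all its marked points lie in $\Delta'$. So we may take it to be supported in $\Delta'$. Viewed as a braid $\tilde g$ of $\wt X$, it commutes with the caps, which gives (i). For (ii), let $\tilde c$ be the arc $\gamma(c)$, isotoped off the $m_x$ in the disk marked only by $\gamma(X)$. Then $w\circ u_{\tilde c}$ has the form $u_c\circ w'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc1}]
Let $g$ be supported in the disk $\Delta$. We may assume that $\Delta$ contains at least two marked points. Take $a\in A_c$ and $b\in A_d$, where $d$ is any cup. We must show that $\omega((g-1)a,b)=0$.

Apply Lemma \ref{lem:move} to $\Delta$ and $d$. In $H_{\wt X}$, choose $\tilde a\in A_c$ with $r_w(\tilde a)=a$, and choose $\tilde b\in A_d$ with $r_S(\tilde b)=b$. The latter exists by Lemma \ref{lem:cups}. The vector $\xi=(\tilde g-1)\tilde a$ satisfies $r_w(\xi)=(g-1)a$. It lies in $A_c\subset A_S^\perp$, so Lemma \ref{lem:split} gives $r_S(\xi)=(g-1)a$ as well. Therefore
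\[
\omega((g-1)a,b)=\omega((\tilde g-1)\tilde a,\tilde b).
\]

By Lemma \ref{lem:neutral}, $\tilde g$ is a product of braids supported in $\Delta_0$ and neutral for systems in $\Delta_0$. Such a system $S'$ is disjoint from both $c$ and $d$. Each factor therefore preserves $A_c$ and, by \eqref{eq:neutral}, moves its vectors by elements of $A_{S'}\subset A_d^\perp$. So the right-hand side is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc2}]
Let $g_i$ be supported in $\Delta_i$, and put $\eta=(g_1-1)(g_2-1)$.

\emph{Step 1. If a cup $d$ has no endpoint in $\Delta_1$, or none in $\Delta_2$, then $\eta A_d\subset R_X$.}
By symmetry, assume that $d$ has no endpoint in $\Delta_1$ and is transverse to $\partial\Delta_1$. Choose a slightly larger disk $\Delta_1^+$, disjoint from $\Delta_2$ and containing no further point of $X$.

Every component of $\Delta_1\setminus d$ meets $\partial\Delta_1$. So from the points $x\in X\cap\Delta_1$ we can draw disjoint paths in $\Delta_1^+\setminus d$, each crossing $\partial\Delta_1$ once. Mark two new points on the outer part of each path, so as to cut it into two cups: a cup $m_x$ starting at $x$, followed by a cup $n_x$ outside $\Delta_1$. Let $S=\{n_x\}$ and $\wt X=X\cup\partial S$.

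If we forget the endpoints of the $m_x$, then a neighbourhood of $\Delta_1\cup\bigcup_xm_x$ is a disk without marked points. Thus $d$ becomes isotopic to a cup $d_0$ which misses this disk. Lemma \ref{lem:cups}, applied to the system $\{m_x\}$, gives
\[
A_d\subset A_{d_0}+\sum_xA_{m_x}\qquad\text{in }H_{\wt X}.
\]
By Lemma \ref{lem:loc1}, $g_1-1$ maps $A_{d_0}$ into $R_{\wt X}$, and $g_2-1$ maps each $A_{m_x}$ into $R_{\wt X}$. Since $g_1$ and $g_2$ commute, $\eta A_d\subset R_{\wt X}$.

Now let $a\in A_d\subset H_X$ and $b\in E_X$. Every cup of $X$ can be isotoped off $S$. By Lemma \ref{lem:cups}, $a$ and $b$ have lifts $\tilde a\in A_d$ and $\tilde b\in E_{\wt X}$. As $\eta\tilde a$ is a lift of $\eta a$, we get $\omega(\eta a,b)=\omega(\eta\tilde a,\tilde b)=0$.

\emph{Step 2.} Let $a\in E_X$ and $b\in A_d$, with $d$ arbitrary. We may assume that $g_1\neq1$, and apply Lemma \ref{lem:move} to $\Delta_1$ and $d$. We obtain $\Delta_0$, a new system $S$, and $w$. Choose $\tilde a\in E_{\wt X}$ with $r_w(\tilde a)=a$, and a lift $\tilde b\in A_d$ of $b$. Put $\xi=(\tilde g_1-1)(g_2-1)\tilde a$, so that $r_w(\xi)=\eta a$.

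The adjoint of $(\tilde g_1-1)(g_2-1)$ is $(\tilde g_1^{-1}-1)(g_2^{-1}-1)$. By Step 1 for this adjoint, $\xi$ is orthogonal to $A_{d'}$ whenever $d'$ has no endpoint in $\Delta_0$ or none in $\Delta_2$. This applies to the cups of $S$, so $r_S(\xi)=\eta a$ by Lemma \ref{lem:split}. It also applies to $d$. Hence $\omega(\eta a,b)=\omega(\xi,\tilde b)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
For half twists $\rho_1,\rho_2,\rho_3$ along three disjoint positive arcs, consider the operator
\[
s=\tfrac12(\rho_1+\rho_2+\rho_3-\rho_1\rho_2\rho_3)
\]
on $V$. Replacing $\rho_1$ by the half twist $\rho_4$ along a fourth disjoint positive arc changes $s$ by $\frac12\rho_4(\rho_4^{-1}\rho_1-1)(\rho_2\rho_3-1)$. This is zero by Lemma \ref{lem:loc2}. So all triples from $\sigma_1,\sigma_3,\sigma_5,\sigma_7,\sigma_9$ give the same $s$. Each generator in (G), for a path beginning with $\alpha_1,\dots,\alpha_{p-1}$, commutes with three of these five. Thus $s$ commutes with $B_X$. All triples of disjoint positive arcs are conjugate under $B_X$, so $s$ does not depend on the triple.

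Suppose that a vector $y$ is fixed by all even braids supported in a disk containing the three arcs. Then the six operators $\rho_i^{\pm1}$ agree on $y$, and so
\begin{equation}\label{eq:s}
sy=s^*y=\rho_1y,\qquad s^2y=y,
\end{equation}
where $s^*$ is the adjoint of $s$. By Lemma \ref{lem:loc1}, this applies to $y\in\bar A_c$, with $\rho_1=\sigma_\alpha$ for any positive arc $\alpha$ disjoint from $c$. Hence $s$ is a self-adjoint involution preserving each $\bar A_c$. Let $V^\pm$ be its eigenspaces. Then (a) holds.

Next let $g$ be even and supported in a disk which misses $\alpha$ and contains at most six marked points. By Lemma \ref{lem:loc2}, formula \eqref{eq:s} applies to $y\in(g-1)V$ with $\rho_1=\sigma_\alpha$. Thus $(g-1)(\sigma_\alpha-s)=0$, that is, $g$ fixes $(\sigma_\alpha-s)V$ pointwise. This covers $g=\theta_{\alpha'}$.

It also allows us to apply \eqref{eq:s} to $y\in(\sigma_\alpha-s)V$, with $\rho_1=\sigma_{\alpha'}$ for any positive arc $\alpha'$ disjoint from $\alpha$. We get $\sigma_{\alpha'}y=sy$. If $\alpha'$ is negative, choose a positive arc $\alpha''$ disjoint from $\alpha\cup\alpha'$. The even braid $\sigma_{\alpha''}^{-1}\sigma_{\alpha'}$ fixes $y$, so again $\sigma_{\alpha'}y=sy$. This proves (b).
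\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eigen}]
After moving the negative points, we may assume that they lie on the horizontal line, to the left of $x_1$. Let $z$ be the nearest one, and let $c$ be the segment from $z$ to $x_1$. Put $\theta=\theta_c$ and $\lambda=\sigma_1\theta\sigma_1$. These braids commute and preserve $c$. Let $D_r$ be the full twist on $x_1,\dots,x_r$, and $D'_r$ the full twist on $z,x_1,\dots,x_r$. Then
\begin{equation}\label{eq:JM}
D_2=\sigma_1^2,\qquad D_3'=\theta\lambda\cdot\sigma_2\lambda\sigma_2,\qquad D_4'=D_3'\cdot\sigma_3\sigma_2\lambda\sigma_2\sigma_3.
\end{equation}

For $r=2,3$, the braid $g=D'_{r+1}D_r^{-1}$ commutes with $\sigma_1$. It is neutral for the cup $d$ running from $z$ to $x_{r+1}$ above the line. As $W_1\perp\bar A_d$, relation \eqref{eq:neutral} and Lemma \ref{lem:inj} give $(g-1)W_1\subset W_1\cap\bar A_d=0$. Thus
\begin{equation}\label{eq:twists}
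D_3'=D_2\quad\text{and}\quad D_4'=D_3\qquad\text{on }W_1.
\end{equation}

The subspace $M_2\subset W_2$ is fixed pointwise by $\theta$ and is orthogonal to $\bar A_c$. The same holds for $M_i=\sigma_{i-1}\cdots\sigma_2M_2$ for all $i\geq2$. In particular, $\lambda=\sigma_1^2$ on $M$. Now \eqref{eq:JM} and \eqref{eq:twists} give $\theta\sigma_1^4=\sigma_1^2$ on $M$, so $\theta=\sigma_1^{-2}$ on $M$. The half twists between consecutive negative points fix every $M_i$ pointwise.

By (G), it follows that for any $\theta$-invariant subspace $M'\subset M$, the sum $\sum_i\sigma_{i-1}\cdots\sigma_1M'$ is a $B_X$-submodule. In particular, $P$ is a $B_X$-submodule, and $(\theta-1)P\subset M$. For $M'=M\cap\bar A_c^\perp$, the submodule is orthogonal to $\bar A_c$. It is then orthogonal to the subspaces of all cups, and so is zero. Hence
\begin{equation}\label{eq:perp}
M\cap\bar A_c\subset M\cap\bar A_c^\perp=0.
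\end{equation}

Suppose that $\sigma_1^2$ has an eigenvalue other than $\pm1$ on $M$. By \eqref{eq:perp}, $M$ is perfectly paired with a quotient of $\bar A_c$. On this quotient $\theta\lambda=1$, and $\lambda^2-1$ is not nilpotent. After extending scalars to $K^a$, we therefore find $a\in\bar A_c$, $a\neq0$, with
\[
\theta a=t^{-1}a,\qquad\lambda a=ta,\qquad t^2\ne1.
\]
The vector $a$ is fixed by $\sigma_2$ and $\sigma_3$. So $D_3'a=ta$ and $D_4'a=t^2a$ by \eqref{eq:JM}. By \eqref{eq:twists}, the vector $y=e_1a$ satisfies $D_2y=ty$ and $D_3y=t^2y$.

If $y$ were non-zero in $W/P$, the span of $y$ and $\sigma_1y$ would contain an eigenvector of $\sigma_1$ in $e_1(W/P)$, with eigenvalue $-t'$, say. By Lemma \ref{lem:alg}(iii), $D_2$ and $D_3$ act on it as in the Burau representation, that is, by $t'^2$ and $t'^3$. Then $t'^2=t$ and $t'^3=t^2$, which forces $t=1$, a contradiction.

So $\sigma_1$ fixes the class of $a$ in $W/P$. On this class $\lambda=\sigma_1\theta\sigma_1$ acts both by $t$ and by $t^{-1}$, so $a\in P$. Then $(t^{-1}-1)a=(\theta-1)a\in M$. This contradicts \eqref{eq:perp}.
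\end{proof}

\section{Examples}

Here $K=\C$, with complex conjugation. Tangles preserve the sum of the signs, so it suffices to define a functor on the sequences with sum $n$, and to send the others to $0$.

\subsection{Specializations of the Burau representation}

Let $|t|=1$ and $t\ne1$. We adapt the construction of \cite{CT}; compare \cite{CC2,Mer}. Let $\Sigma$ be the disk if $t^n\neq1$, and the sphere if $t^n=1$. The exterior $X_\tau$ of a tangle $\tau$ in $\Sigma\times[0,1]$ carries the local system $\C_t$ with monodromy $t$ along each oriented meridian. So does the punctured surface $\Sigma_\eps$ attached to a sequence $\eps$.

The boundary circles of $\Sigma_\eps$ are acyclic for $\C_t$, so $H_\eps=H_1(\Sigma_\eps;\C_t)$ is a Hermitian space. The rest of $\partial X_\tau$ consists of acyclic annuli and tori. Hence $H_1(\partial X_\tau;\C_t)=H_\eps\oplus H_{\eps'}$. By Poincar\'e duality, the kernel of
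\[
H_\eps\oplus H_{\eps'}\to H_1(X_\tau;\C_t),\qquad h\oplus h'\mapsto h'-h,
\]
is Lagrangian. The Mayer--Vietoris sequence shows that these kernels compose as the tangles do.

On $B_n$ we get $\beta_n(t)$ if $t^n\ne1$, by the computation in \cite[Section 5.1]{CT}. If $t^n=1$, we get its quotient by the class of the boundary circle. In both cases this is $\bar\beta_n(t)$.

\subsection{Monomial representations}

Let $H_\eps$ have an orthogonal basis $(b_x)$ indexed by the points, with $\omega(b_x,b_x)=i\eps_x$. For a component $a$ of a tangle diagram, put
\[
\kappa(a)=(-1)^{\nu(a)}\,i^{\,\rho(a)},
\]
where $\nu(a)$ counts the times that $a$ passes under a strand, and $\pi\rho(a)$ is the total turning of its tangent. A curl changes $\nu$ by $1$ and $\rho$ by $\pm2$. The other Reidemeister moves preserve $\rho$ and the parity of $\nu$. So $\kappa(a)$ is an isotopy invariant, and it is multiplicative when arcs are joined.

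To a tangle assign the span of the vectors $b_x+\kappa(a)b_y$, one for each component $a$ running from an endpoint $x$ to an endpoint $y$. In $(-H_\eps)\oplus H_{\eps'}$, the basis vector of an initial point has square $-i$ and that of a final point has square $i$. So this span is Lagrangian. By multiplicativity we obtain a functor, and it restricts to $\mu_n(-1)$. (For extensions of $\mu_n(t)$ to string links, see \cite{ST}.)

Replacing $\kappa$ by $1$ gives a functor extending $\mu_n(1)$. Each of its relations matches $\sum_xb_x$ at the bottom with $\sum_xb_x$ at the top. This vector has square $in\ne0$, so the functor splits. The two summands extend the trivial representation and $\bar\beta_n(1)$.

Finally, let $\kappa(\tau)$ be the product of the $\kappa(a)$ over all components of $\tau$, closed or not. For any functor $\F$, the relations $\{h\oplus\kappa(\tau)h'\mid h\oplus h'\in\F(\tau)\}$ define another functor. Its restriction to $B_n$ is that of $\F$ multiplied by the sign.

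\begin{thm}\label{thm:iff}
An irreducible complex representation of $B_n$, $n\ge3$, extends to a functor $\Tang\to\Lagr_\C$ if and only if, up to sign, it is trivial, or $\mu_n(-1)$, or $\bar\beta_n(t)$ with $|t|=1$.
\end{thm}
\begin{proof}
We have just constructed the extensions. Necessity follows from Theorem \ref{thm:main}. Indeed, $\sigma_1$ has determinant $-t$ on $\bar\beta_n(t)$, and an operator preserving a non-degenerate skew-hermitian form has determinant of modulus one.
\end{proof}

\subsection{Hyperbolic functors}\label{sec:hyp}

Let $G$ be a functor from $\Tang$ to finite-dimensional vector spaces and linear maps. Give the sum of $G(\eps)$ and its antidual the hyperbolic form. The vectors $(h,\varphi\circ G(\tau))\oplus(G(\tau)h,\varphi)$ form a Lagrangian relation, and this defines a functor to $\Lagr_\C$. Taking for $G$ a Reshetikhin--Turaev functor, we see that the subspace $I$ cannot be omitted from Theorem \ref{thm:main}.

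\section{Uniqueness}

We return to an arbitrary field $K$ of characteristic other than $2$.

\begin{thm}\label{thm:unique}
Let $\F,\F'\colon\Tang\to\Lagr_K$ be functors having the same Hermitian $B_n$-module $H$ on $n\geq3$ positive points. Suppose that $H\cong\beta_n(t)$ with $t^n\ne1$. Then $\F(\tau)=\F'(\tau)$ for every tangle $\tau$ from $n$ positive points to $n$ positive points.
\end{thm}

Over $\Q(t)$, the functor of \cite{CT} is thus the only extension of the Burau representation to these tangles, and Le Dimet's representation is forced on string links. The restriction on the endpoints is necessary. In Section \ref{sec:hyp} we may take for $G$ the space of highest weight vectors of weight $n+2$ in the functor of the Jones polynomial. It vanishes on $n$ positive points, but not on the longer sequences with sum $n$.

\begin{proof}
Every such tangle $\tau$ is the partial closure of a braid $\gamma\in B_{n+k}$; see \cite[Section 2.2]{KW}. After stabilizing, we may assume that $k\ge12$. In the notation of Section \ref{sec:reduced},
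\[
\tau=w\circ\gamma\circ u_{S_0},
\]
where $w$ caps off the arcs of $S_0$. We shall compute $\F(\tau)$ from $\gamma$ and $t$ alone. The outcome plays the role of the block formula of \cite{KW} for string links.

\emph{The Burau vectors.} As $H$ is absolutely irreducible, $I=0$. By \eqref{eq:witt}, $H$ comes from just one of $C$, $V^+$, $V^-$. It does not come from $C$, since $\dim H\geq2$. If it came from $V^-$, then $H$ multiplied by the sign would be $\bar\beta_n(t')$ or $\mu_n(-1)$, of dimension at least $2$. Then $-\sigma_1$ would have the eigenvalue $1$ on $H$, whereas its eigenvalues are $-1$ and $t$.

Hence $C=0$, and $\bar A_{S_0}^\perp=\bar A_{S_0}$ in $V^-$. By Lemma \ref{lem:inj}, each $\sigma_i$ acts on $V^-$ as $-1$. Take $W=V^+$, and let $\pi\colon\bar A_{S_0}^\perp\to H$ be the projection.

By Lemma \ref{lem:inj}, $\pi$ is injective on $W_1$. Taking annihilators in $W_1\cap\bar A_{S_0}=0$ gives $W=\ker e_1+\bar A_{S_0}^\perp$, so $\pi(W_1)=e_1H$. Thus $W_1$ is a line. Let $v_1\in W_1$ project to the first basis vector of $\beta_n(t)$. Since $\sigma_2v_1\ne v_1$, we have $M=0$. Lemma \ref{lem:alg} now provides generators $v_i$ of the lines $W_i$, for $1\le i\le p-1$, satisfying \eqref{eq:burau}. The vectors $v_1,\dots,v_{n-1}$ project to the standard basis of $H$.

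\emph{The cup vectors.} Fix $j$, and put $l=n+j-1$. Let $g_j$ drag the cup $c_j$ around $x_1$, along a path passing below the other cups. This braid preserves $S_0$ and is neutral for $c_j$. The arc $g_j(\alpha_1)$ is obtained from $\alpha_1$ by a finger move across $c_j$, and it crosses $\alpha_l$ once.

The pair $(g_j\alpha_1,\alpha_l)$ is conjugate under $B_X$ to $(\sigma_2\alpha_1,\sigma_3\alpha_2)$, since each consists of two positive arcs with distinct endpoints which cross once. By \eqref{eq:burau},
\[
e_2\sigma_3^{-1}\sigma_2v_1=(1-t)v_2\neq0.
\]
Hence $e_lg_jv_1\neq0$, while $e_lv_1=0$. So there is a multiple $a_j$ of $(g_j-1)v_1$ with $e_la_j=v_l$. By \eqref{eq:neutral}, $a_j\in\bar A_{c_j}$.

The vector $a_j$ is fixed by $\sigma_i$ for $i\ne l,l+1$. If $j<k$, it is also fixed by the half twist along the arc from $x_l$ to $x_{l+2}$ above the line. Together with $\sigma_l$, these braids generate $B_p$. Therefore
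\[
Y=\langle v_1,\dots,v_{p-1},a_1,\dots,a_k\rangle
\]
is $B_p$-invariant, and the action on these vectors is given by formulas depending only on $n$, $k$ and $t$.

The $a_j$ span an isotropic subspace, orthogonal to $v_1,\dots,v_{n-1}$, and the latter vectors span a non-degenerate subspace. Also, $\omega(a_j,v_i)\neq0$ exactly when $e_ia_j\ne0$. So the pairing between $a_1,\dots,a_k$ and $v_n,\dots,v_{p-1}$ is triangular and invertible. It follows that the listed vectors form a basis of $Y$, that $Y$ is non-degenerate, and that the annihilator of the $a_j$ in $Y$ is
\[
U=\langle v_1,\dots,v_{n-1},a_1,\dots,a_k\rangle.
\]
Consequently
\[
N(\gamma)=\{\pi(y)\oplus\pi(\gamma y)\mid y\in U,\ \gamma y\in U\}
\]
is a composition of Lagrangian relations $H\Rightarrow Y\Rightarrow Y\Rightarrow H$. It is a Lagrangian relation, and it is the same for $\F$ and $\F'$.

\emph{The caps.} The tangle $w$ has a right inverse, so Lemma \ref{lem:split} provides $A_w$ and $r_w$. For every $g$ preserving $S_0$ we have $w\circ g=\bar g\circ w$. Let $B\subset V=R^\perp/R$ be the image of $A_w\cap R^\perp$. It is isotropic, and $B^\perp$ is the image of $A_w^\perp\cap R^\perp$. The subspace $r_w(R\cap A_w^\perp)$ of $H$ is invariant and isotropic, so it is zero. Thus $r_w$ induces a map $\pi'\colon B^\perp\to H$. For $g$ preserving $S_0$, we have $gB=B$ and $\pi'g=\bar g\pi'$.

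Let $i<n$. Since $t\ne1$, we have $(\sigma_i^2-1)V=Kv_i$. The $B_n$-invariant isotropic subspace $B$ does not contain $v_i$, for otherwise it would contain $v_1,\dots,v_{n-1}$. So $\sigma_i^2$ fixes $B$ pointwise, and therefore $v_i\in B^\perp$. It follows that $a_j\in B^\perp$ and $\pi'(a_j)=0$. By Schur's lemma, $\pi'=\zeta\pi$ on $U$ for some scalar $\zeta$.

Let $y\in U$ with $\gamma y\in U$. Represent $\gamma y$ by $y'\in A_w^\perp\cap R^\perp$. Then $\gamma^{-1}y'$ represents $y$ and lies in $A_{S_0}^\perp$. Hence
\[
\F(\tau)\supset\{h\oplus\zeta h'\mid h\oplus h'\in N(\gamma)\}.
\]
The scalar $\zeta$ does not depend on $\gamma$. For $\gamma_0=\sigma_n\sigma_{n+1}\cdots\sigma_{p-1}$ the partial closure is the identity, so $h=\zeta h'$ on $N(\gamma_0)$. As $N(\gamma_0)$ is Lagrangian, this shows that $\zeta\neq0$ and that $\zeta$ is determined by $N(\gamma_0)$. The displayed inclusion is then an equality, by dimension. Its right-hand side is the same for $\F$ and $\F'$.
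\end{proof}

\section{The Lawrence representations}

Let $L_{n,m}$ be the Lawrence representation of $B_n$ on the twisted middle homology of the space of $m$ unordered points in the punctured disk \cite{Law}. It is defined over a Laurent ring in two variables. The case $m=1$ is the reduced Burau representation, and $m=2$ is the Lawrence--Krammer--Bigelow representation.

Over the field $\Q(q,s)$, after a change of variables and up to the mirror automorphism of $B_n$, the representation $L_{n,m}$ is the space of highest weight vectors of level $m$ in the $n$-th tensor power of the generic Verma module of $U_q(\mathfrak{sl}_2)$. This is due to Jackson and Kerler \cite{JK} for $m=2$, and to Kohno \cite{Koh} in general; see also \cite{Mar}. That space is irreducible over $\Q(q,s)$ by \cite[Theorem 3]{JK}.

Splitting the first two tensor factors into Verma modules shows that, for $n\geq3$, the eigenvalues of $\sigma_1$ are
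\[
(-1)^js^{-2j}q^{j(j-1)},\qquad 0\le j\le m,
\]
and that the last one is simple. An irreducible representation in which some operator has a simple eigenvalue in the ground field is absolutely irreducible. So $L_{n,m}$ is absolutely irreducible.

\begin{cor}\label{cor:lawrence}
Let $n\geq3$ and $m\geq2$. Let $\Lambda$ be an integral domain with involution containing the coefficient ring of $L_{n,m}$. No functor $\Tang\to\Lagr_\Lambda$ restricts on $B_n$ to a representation isomorphic, over the field of fractions, to $L_{n,m}$ multiplied by a character.
\end{cor}
\begin{proof}
Such a representation would be in the list of Theorem \ref{thm:main}. There $\sigma_1$ either has at most two eigenvalues or satisfies $\sigma_1^4=1$. On a multiple of $L_{n,m}$ it has $m+1\ge3$ eigenvalues, and their ratios are not roots of unity.
\end{proof}

Nor can one obtain a faithful extension by choosing a different irreducible representation.

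\begin{cor}
Let $\F\colon\Tang\to\Lagr_K$ be a functor, and let $n\ge5$. Suppose that its value $H$ on $n$ positive points has no non-zero invariant isotropic subspace. (This holds if $H$ is irreducible, or if $K=\C$ and $i\omega$ is definite.) Then the action of $B_n$ on $H$ is not faithful.
\end{cor}
\begin{proof}
Each submodule of $H$ is non-degenerate, so $H$ is semisimple. The kernel of the generic Burau representation is non-trivial for $n\geq5$ \cite{Big1}. It is infinite, because $B_n$ is torsion-free. Its intersection $\Gamma$ with the kernels of $\mu_n(-1)$ and of the sign has finite index in it, and so is a non-trivial normal subgroup of $B_n$. By Theorem \ref{thm:main}, $\Gamma$ acts trivially on all composition factors of $H\otimes K^a$. It therefore has a non-zero fixed vector in each simple summand of $H$. Being normal, it acts trivially on $H$.
\end{proof}

\begin{thebibliography}{99}

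\bibitem{Big1} S. Bigelow, The Burau representation is not faithful for $n=5$, Geom. Topol. 3 (1999) 397--404.

\bibitem{Big2} S. Bigelow, Braid groups are linear, J. Amer. Math. Soc. 14 (2001) 471--486.

\bibitem{CC1} D. Cimasoni, A. Conway, A Burau--Alexander 2-functor on tangles, arXiv:1606.05166.

\bibitem{CC2} D. Cimasoni, A. Conway, Colored tangles and signatures, arXiv:1507.07818.

\bibitem{CT} D. Cimasoni, V. Turaev, A Lagrangian representation of tangles, Topology 44 (2005) 747--767; arXiv:math/0406269.

\bibitem{FMS} V. Florens, G. Massuyeau, J. Serrano de Rodrigo, A functorial extension of the Magnus representation to the category of three-dimensional cobordisms, arXiv:1604.06905.

\bibitem{JK} C. Jackson, T. Kerler, The Lawrence--Krammer--Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$, Adv. Math. 228 (2011) 1689--1717; arXiv:0912.2114.

\bibitem{KW} T. Kerler, Y. Wang, Random walk invariants of string links from R-matrices, arXiv:1406.2722.

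\bibitem{KLW} P. Kirk, C. Livingston, Z. Wang, The Gassner representation for string links, Commun. Contemp. Math. 3 (2001) 87--136.

\bibitem{Koh} T. Kohno, Quantum and homological representations of braid groups, in: Configuration Spaces, Edizioni della Normale, Pisa, 2012, 355--372.

\bibitem{Kra} D. Krammer, Braid groups are linear, Ann. of Math. 155 (2002) 131--156.

\bibitem{Law} R. Lawrence, Homological representations of the Hecke algebra, Comm. Math. Phys. 135 (1990) 141--191.

\bibitem{LeD} J.-Y. Le Dimet, Enlacements d'intervalles et repr\'esentation de Gassner, Comment. Math. Helv. 67 (1992) 306--315.

\bibitem{Mar} J. Martel, A homological model for $U_q\mathfrak{sl}(2)$ Verma modules and their braid representations, arXiv:2002.08785.

\bibitem{Mer} A. Merz, The homomorphism defect of an extended Levine--Tristram signature via twisted homology, arXiv:2104.02993.

\bibitem{ST} A. Souli\'e, A. Takano, Extensions of the Tong--Yang--Ma representation, arXiv:2012.03767.

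\bibitem{Sys} I. Sysoeva, Irreducible representations of braid groups of corank two, arXiv:math/0003047.

\bibitem{TYM} D.-M. Tong, S.-D. Yang, Z.-Q. Ma, A new class of representations of braid groups, Commun. Theor. Phys. 26 (1996) 483--486.

\bibitem{Zin} M. Zinno, On Krammer's representation of the braid group, Math. Ann. 321 (2001) 197--211.

\end{thebibliography}

\end{document}
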